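\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathbf A}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\V{\mathcal V}
\def\T{\mathcal T}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\1{\mathbf 1}
\def\ep{\epsilon}
\def\la{\lambda}
\def\ka{\kappa}
\def\op{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title[Sharp uniform variational inequalities]{Sharp Uniform Variational Inequalities for Bilinear Averages over Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A_t^G$ be the bilinear averages over the dilates of a convex body $G\subset\R^{2d}$ containing the origin. For $q>2$, $1<p_1,p_2<\infty$ and $1/p=1/p_1+1/p_2<1$, we prove
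$$\|V_q(\A_t^G(f_1,f_2):t>0)\|_p\le C\,d^{\max(1/p,\,1/q)}\|f_1\|_{p_1}\|f_2\|_{p_2},$$
with $C$ independent of $G$ and $d$, together with the endpoint jump inequality for $q=2$. The power of $d$ is optimal. If $d\ge2$, no bound uniform in $G$ holds for any other $p_1,p_2$. For symmetric bodies and $p\ge2$ the optimal constant has order $d^{1/q}$, so the dimension-free linear theory has no bilinear analogue.
\end{abstract}

\maketitle

\section{Introduction}

Let $(a_t)_{t>0}$ be a family of complex numbers, and consider finite sequences $0<s_1<t_1\le s_2<\dots\le s_N<t_N$. The $q$-variation of the family is
$$V_q(a_t:t>0)=\sup\Big(\sum_j|a_{t_j}-a_{s_j}|^q\Big)^{1/q}.$$
The jump count $N_\la(a_t:t>0)$ is the supremum of all $N$ for which such a sequence has $|a_{t_j}-a_{s_j}|>\la$ for every $j$. Inequalities for $V_q$ with $q>2$ go back to L\'epingle \cite{L} for martingales and to Bourgain \cite{B2} for averages. At $q=2$ they fail, and bounds for $\la N_\la^{1/2}$ take their place; see \cite{JSW,MSZ}.

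Let $G\subset\R^{2d}$ be a convex body, by which we mean a bounded open convex set containing the origin. Put $G_t=tG$ and
$$\A_t^G(f_1,f_2)(x)=\frac1{|G_t|}\int_{G_t}f_1(x+y_1)f_2(x+y_2)\,dy_1\,dy_2,\qquad x\in\R^d.$$
Ding, Hong and Wu \cite{DHW} proved that $V_q(\A^G_t)$ maps $L^{p_1}\times L^{p_2}$ to $L^p$ for $q>2$, $1<p_1,p_2\le\infty$ and $1/p=1/p_1+1/p_2>0$. They also obtained weak type and BMO endpoint bounds. Their proof gives a constant that depends on $d$ and on the radii of an inscribed and a circumscribed ball about the origin. For linear averages over symmetric bodies, by contrast, the maximal and variational inequalities hold on $L^2$ with constants independent of both the body and the dimension \cite{B1,BMSW}.

Our aim is to find the true dependence of the bilinear inequality on $G$ and $d$. A bound uniform in $G$ must survive when the body collapses to a segment, and the limiting operators are of a different nature. The averages of $f_1(x+u)f_2(x-u)$ were treated by time-frequency analysis, for large $q$ by Do, Oberlin and Palsson \cite{DOP} and for $q>2$ by Becker and Durcik \cite{BD}. The averages of $f_1(x+ue_1)f_2(x+ue_2)$ are relatives of the triangular Hilbert transform. For these, Durcik, Kova\v c, \v Skreb and Thiele \cite{DKST} proved norm-variation and square function bounds from $L^4\times L^4$ to $L^2$. Maximal and $q$-variation bounds for the triangular Hilbert transform itself, from $L^3\times L^3$ to $L^{3/2}$, were proved in \cite{O1,O2}, and the preprint \cite{THT} treats that transform in the full H\"older range. For variation of rough bilinear singular integrals, with constants depending on the dimension, see \cite{Z}.

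Our main result is the following.

\begin{thm}\label{main}
Let $2<q<\infty$, $1\le p_1,p_2\le\infty$ and $1/p=1/p_1+1/p_2$.
\begin{enumerate}
\item[\rm(i)] Suppose that $p_1,p_2<\infty$ and $p>1$. For every $d\ge1$ and every convex body $G\subset\R^{2d}$,
\begin{align}
\|V_q(\A_t^G(f_1,f_2):t>0)\|_p&\le C\,d^{\max(1/p,1/q)}\|f_1\|_{p_1}\|f_2\|_{p_2},\label{var}\\
\sup_{\la>0}\|\la N_\la(\A_t^G(f_1,f_2):t>0)^{1/2}\|_p&\le C\,d^{\max(1/p,1/2)}\|f_1\|_{p_1}\|f_2\|_{p_2},\label{jump}
\end{align}
where $C$ depends only on $p_1,p_2,q$.
\item[\rm(ii)] Both bounds are sharp. For every $d$, the supremum over $G$ of the best constant in each inequality is at least $c(p_1,p_2,q)>0$ times the stated power of $d$.
\item[\rm(iii)] Let $d\ge2$. If $p\le1$, or $p_1=\infty$, or $p_2=\infty$, then $V_q(\A_t^G)$ has no $L^{p_1}\times L^{p_2}\to L^p$ bound independent of $G$, even among symmetric bodies.
\end{enumerate}
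\end{thm}

For symmetric bodies ($G=-G$) the term $d^{1/p}$ disappears when $p\ge2$, but the term $d^{1/q}$ does not.

\begin{thm}\label{sym}
Let $2<q<\infty$, $p_1,p_2<\infty$ and $1/p=1/p_1+1/p_2<1$. The supremum, over symmetric convex bodies $G\subset\R^{2d}$, of the norm of $V_q(\A_t^G):L^{p_1}\times L^{p_2}\to L^p$ is at least $c\,d^{1/q}$. If $p\ge2$, it is at most $C\,d^{1/q}$. Here $c,C>0$ depend only on $p_1,p_2,q$.
\end{thm}

\begin{rem}
The constant in \cite[Theorem 1.1]{DHW} is written as $C(p_1,p_2,q,d)$. Theorem \ref{main} shows that for $d\ge2$ it can be taken independent of $G$ exactly in the range of part (i). We leave two points open: the optimal order for symmetric bodies when $1<p<2$, and uniformity in $G$ when $d=1$ and one exponent is infinite.
\end{rem}

We now outline the proof. Polar coordinates and transference reduce the problem to an operator of triangular type in the plane, with kernel $nu^{n-1}\1_{(0,1)}(u)$, where $n=2d$. This kernel is concentrated within $1/n$ of the point $1$. Its main part is therefore a bump displaced by $n$ times its width, and the sharp constant requires an area function estimate at aperture $n$ with no logarithmic loss. We obtain it from two energy estimates for Gaussian-weighted operators, both uniform in the ratio of the widths of the Gaussians. One uses a log-determinant and the other a resolvent.

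The framework is that of \cite{O1,O2}, which builds on the telescoping arguments of Kova\v c \cite{K} and Durcik \cite{D}. The following ideas appear there: the representation by traces, the heat flow of an energy of the joint Gram operator of two inputs (there $\tr T^{3/2}$), the monotonicity of its Hessian, and the use of sums of $N$ increments. We also use a decomposition of Rademacher--Menshov type, fibrewise stopping times as in \cite{Be}, the change of aperture argument of \cite{CMS}, and a decomposition into shifted bumps as in \cite{DKST,BD}. We make no priority claim for the planar estimates at fixed aperture, but we prove them here in the form we need. No result of \cite{O1,O2,THT} is used.

Section \ref{S2} contains preliminaries and Section \ref{S3} the energy estimates. Sections \ref{S4} and \ref{S5} treat the long variation and the area function. The upper bounds are completed in Section \ref{S6}, the examples are in Section \ref{S7}, and Section \ref{S8} gives applications.

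\section{Preliminaries and some lemmas}\label{S2}

Implicit constants depend only on the exponents and on the auxiliary parameters $\ep$ and $K$ below. They never depend on $d$, $G$, $N$ or the aperture $\ka\ge1$. We call $(p_1,p_2,p)$ \emph{admissible} if it is as in Theorem \ref{main}(i). For the upper bounds it suffices, by density and Fatou's lemma, to treat real bounded functions with bounded support.

For a kernel $k$ on $\R$ write $k_t=t^{-1}k(\cdot/t)$. Let $\gamma$ be the standard Gaussian density, and put
$$g=-\gamma',\qquad \Psi=g*g*g*g,\qquad \widehat\varphi(\xi)=(1+2\xi^2)e^{-2\xi^2}.$$
Then $\int\varphi=1$ and $t\partial_t\varphi_t=-8\Psi_t$. The planar operator is
$$\T[k](x,z)=\int F_1(x,y)F_2(y,z)\,k(x+y+z)\,dy.$$

Let $S_N(a_t)$ be the supremum of $\sum_j|a_{t_j}-a_{s_j}|$ over at most $N$ non-overlapping intervals $(s_j,t_j)$. The $N$th largest of any collection of such increments is at most $S_N/N$. Hence
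\begin{equation}\label{rank}
V_q\le\sum_{l\ge0}2^{l(1/q-1)}S_{2^l},\qquad\text{and also}\qquad S_N\le\sqrt N\,V_2.
\end{equation}

\subsection{Interpolation}
Let $\Lambda(F_1,F_2,F_3)\ge0$ be a seminorm in each of three functions on $\R^2$. For bounded sets $E_1,E_2,E_3$ of positive measure we always write
$$m_i=|E_i|,\qquad \Delta=\frac{\max m_i}{\min m_i},\qquad \delta_{ij}=\min\Big(1,\frac{9Km_i}{m_j}\Big).$$
Call a point $\theta\in[0,1]^3$ with $\sum\theta_i=1$ \emph{accessible} if the following holds. For all $\ep>0$, $K\ge1$ and all $E_i$ there are $E_i'\subset E_i$ with $|E_i\setminus E_i'|\le m_i/K$ such that
$$\Lambda(F_1,F_2,F_3)\lesssim\Delta^\ep m_1^{\theta_1}m_2^{\theta_2}m_3^{\theta_3}\qquad\text{whenever }|F_i|\le\1_{E_i'}.$$
Since $K$ is arbitrary, we may remove a bounded number of sets of measure $m_i/K$.

\begin{lem}\label{interp}
Let $(1/p_1,1/p_2,1/p')$ lie in the interior of the convex hull of the accessible points. Assume that $\Lambda$ is bounded, with some finite norm, for all H\"older triples near this one. Then $\Lambda\lesssim\|F_1\|_{p_1}\|F_2\|_{p_2}\|F_3\|_{p'}$, with a constant independent of those norms.
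\end{lem}

\begin{proof}
Intersecting the subsets shows that the accessible points form a convex set. Let $\theta$ be close to the given point. The points $\theta+\ep(e_i-e_j)$ are accessible for small $\ep$. Choosing $m_i$ smallest and $m_j$ largest cancels $\Delta^\ep$, so the defining estimate at $\theta$ holds without that factor.

Let $C_\theta<\infty$ be the best constant in $\Lambda\le C_\theta\prod m_i^{\theta_i}$ for $|F_i|\le\1_{E_i}$. Splitting each $E_i$ into $E_i'$ and its complement gives $C_\theta\le C_K+3K^{-\min\theta_i}C_\theta$. A large $K$ yields $C_\theta\lesssim1$.

Finally, split $F_i$ according to its decreasing rearrangement into layers supported on sets of measure $2^{k_i}$. The bounds at six neighbouring points gain a factor $2^{-\ep(\max k_i-\min k_i)}$, and H\"older's inequality for sequences sums the layers.
\end{proof}

\subsection{Processes and heavy intervals}
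A \emph{process} is a sequence $F=(F_k)_{k\in\Z}$ of real functions on $\R^2$ with $|F_k|\le1$, supported in a common bounded set, and zero for all but finitely many $k$. At time $t\in[2^k,2^{k+1})$ we use the function $F_k$. Put
$$\V(F)=\sum_k\|F_k-F_{k+1}\|_1.$$

Let $\D_k$ be the set of dyadic intervals of length $2^k$, and $\D=\bigcup_k\D_k$. Fix a bounded set $E\subset\R^2$, a coordinate direction, a level $0<\delta\le1$ and a grid $\ka\D$. On each line in that direction, call \emph{heavy} the maximal intervals $I\in\ka\D$ in which $E$ has density greater than $\delta$. The concentric enlargements $9I$ cover a planar set of measure at most $9|E|/\delta$. There are no heavy intervals if $\delta=1$.

To \emph{cut} a process supported in $E$ is to set $F_k=0$ on all heavy intervals of length at least $\ka2^k$. Cutting does not increase $\V$. After it, $|F_k|$ has average at most $\delta$ on each interval of $\ka\D_k$ in the chosen direction. A point of a heavy interval $I$ is affected only at times with $\ka t<2|I|$.

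Usually $E_1,E_2,E_3$ lie in the planes with coordinates $(x,y)$, $(y,z)$, $(z,x)$. Suppose that $E_i$ has coordinates $u,v$ and $E_j$ has coordinates $u,w$. Take the heavy $v$-intervals of $E_i$ at level $\delta_{ij}$. Their \emph{shadow} on $E_j$ is the set of $(u,w)$ such that $-u-w\in9I$ for some heavy $I$ on the line with coordinate $u$. It has measure at most $m_j/K$. Outside the shadow,
\begin{equation}\label{far}
v\in I\quad\Longrightarrow\quad|x+y+z|\ge4|I|.
\end{equation}

\subsection{Gaussian weights}
For $a,b,c\in\R$ and $t>0$ put
\begin{gather*}
\mu(x)=\gamma_{2\ka t}(x-a),\qquad\nu(y)=\gamma_t(y-b),\qquad\rho(z)=\gamma_{2\ka t}(z-c),\\
U_1=\frac{x-a}{2\ka t},\qquad U_2=\frac{y-b}t,\qquad U_3=\frac{z-c}{2\ka t}.
\end{gather*}
We regard the $U_i$ as multiplication operators. They are bounded on the supports that occur. Write
$$\langle h\rangle=\int_{\R^3}h\,\gamma_{2\ka t}(a+b+c)\,da\,db\,dc,\qquad\int h\,d\omega=\int_0^\infty\langle h\rangle\frac{dt}t.$$
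If $h$ does not depend on one of $a,b,c$, then $\langle h\rangle$ is its Lebesgue integral in the other two.

Let $F[\mu,\nu]$ be the operator on $L^2(\R)$ with kernel $\mu(x)^{1/2}F(x,y)\nu(y)^{1/2}$. For operators, $\|\cdot\|$ is the Hilbert--Schmidt norm. For a compact operator $X$, let $X^{\le\la}$ be the part of its singular value decomposition with singular values at most $\la$, and let $X^{(\la)}=X^{\le\la}-X^{\le\la/2}$. For $T\ge0$ and symmetric $U$ put
$$P(T)=T(1+T)^{-1},\qquad J(T,U)=\tr\big(P(T)UP(T)U\big).$$
The expression $\tr(PUQU)$ increases with each of $P,Q\ge0$, and inversion reverses order. So $J$ increases with $T$. Also
\begin{equation}\label{low}
(X^{\le\alpha})^*X^{\le\alpha}\le2\alpha^2P(\alpha^{-2}X^*X).
\end{equation}

The energies $\E(\mu,\nu,\rho)$ of Section \ref{S3} are smooth functions of the restrictions of the weights to a bounded set. Locally uniformly in $t$, they and their derivatives are bounded by a Gaussian in $(a,b)$ plus a Gaussian in $(b,c)$. This justifies the following computation. Put
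$$\E_{ij}=\partial_{s_i}\partial_{s_j}\E\big(\mu(1+s_1U_1),\nu(1+s_2U_2),\rho(1+s_3U_3)\big)\big|_{s=0}.$$

\begin{lem}\label{heat}
On each interval $2^k<t<2^{k+1}$,
$$-t\frac d{dt}\langle\E\rangle=\Big\langle\E_{11}+\E_{22}+\E_{33}-\Big(3+\frac1{4\ka^2}\Big)\E_{13}\Big\rangle.$$
\end{lem}

\begin{proof}
Let $r=2\ka t$. We have $t\partial_t\mu=r^2\partial_a^2\mu$ and $r\partial_a\mu=U_1\mu$, and similarly for $\nu$ and $\rho$. The chain rule gives
$$t\partial_t\E=r^2\partial_a^2\E+t^2\partial_b^2\E+r^2\partial_c^2\E-\E_{11}-\E_{22}-\E_{33}.$$
Also $t\partial_t\gamma_r=r^2\gamma_r''$. By integration by parts, $\langle\partial_a^2\E\rangle$, $\langle\partial_b^2\E\rangle$, $\langle\partial_c^2\E\rangle$ and $\int\E\gamma_r''(a+b+c)$ all equal $\langle\partial_a\partial_c\E\rangle=r^{-2}\langle\E_{13}\rangle$.
\end{proof}

Suppose that $\E\ge0$ and that the processes vanish for $k\notin[k_0,k_1]$. The integral of $-t\frac d{dt}\langle\E\rangle\frac{dt}t$ over $[2^{k_0},2^{k_1+1})$ is at most the initial value of $\langle\E\rangle$ plus the sum of the absolute values of its jumps at powers of $2$. We call this bound the \emph{cost} of $\E$.

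\section{Two energy estimates}\label{S3}

In this section $F(x,y)$ and $H(y,z)$ are processes, $X=F[\mu,\nu]$ and $Y=H[\nu,\rho]$. Note that $\|X\|,\|Y\|\le1$.

\subsection{The log-determinant estimate}

\begin{prop}\label{logdet}
Let $\alpha,\beta>0$ and $L=\log(2+\alpha^{-1}+\beta^{-1})$. Then
$$\int J(\alpha^{-2}X^*X+\beta^{-2}YY^*,U_2)\,d\omega\lesssim L^2\big(\alpha^{-2}\V(F)+\beta^{-2}\V(H)\big).$$
\end{prop}

\begin{proof}
\emph{Step 1: decomposing the processes.} For $l\ge0$ define $F_k^{[l]}$ by downward induction on $k$, starting from $0$ for large $k$. Fix $x$ and $I\in\D_k$. If
$$\int_I|F_k(x,y)-F_{k+1}^{[l]}(x,y)|\,dy>2^{-l}|I|,$$
set $F_k^{[l]}=F_k$ on $\{x\}\times I$ and call $I$ \emph{updated} at level $l$. Otherwise set $F_k^{[l]}=F_{k+1}^{[l]}$ there.

Then $F^{[0]}=0$, and $|F_k-F_k^{[l]}|$ has average at most $2^{-l}$ on every $I\in\D_k$. At each point $F^{[l]}$ runs through a subsequence of the values of $F$. Hence $\V(F^{[l]})\le\V(F)$, and
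\begin{equation}\label{updates}
\int\sum_k\ \sum_{I\in\D_k\text{ updated at level }l}|I|\,dx\le2^l\V(F).
\end{equation}

Let $\ell\approx L$ be the least integer with $2^{\ell/4}\ge2+\alpha^{-1}+\beta^{-1}$. Put $F^l=F^{[l]}-F^{[l-1]}$ for $1\le l\le\ell$, and $F^{\ell+1}=F-F^{[\ell]}$. Then $F=\sum_lF^l$, $|F^l|\le2$, and
\begin{equation}\label{small}
\int_I\big(|F_k^l|^2+|F_{k+1}^l|^2\big)\,dy\lesssim2^{-l}|I|\qquad(I\in\D_k).
\end{equation}
Decompose $H$ in the same way, again along the variable $y$. With $X_l=F^l[\mu,\nu]$ and $Y_l=H^l[\nu,\rho]$, set
$$A=\frac{\ell+1}{\alpha^2}\sum_lX_l^*X_l\ge\alpha^{-2}X^*X,\qquad B=\frac{\ell+1}{\beta^2}\sum_lY_lY_l^*\ge\beta^{-2}YY^*.$$
It suffices to bound $\int J(A+B,U_2)\,d\omega$.

\emph{Step 2: the energies.} Let $\Phi(u)=u-\log(1+u)\ge0$, and put
$$\E=\tr\Phi(A+B),\qquad\E^A=\tr\Phi(A),\qquad\E^B=\tr\Phi(B).$$
The first derivative of $\tr\Phi$ at $T$ in the direction $T'$ is $\tr(P(T)T')$. The second derivative in the directions $T',T''$ is
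$$\tr\big((1+T)^{-1}T'(1+T)^{-1}T''\big).$$
This is a positive semidefinite form, and it decreases as $T$ increases. Now $A$ is linear in $\mu$ and independent of $\rho$, while $B$ is linear in $\rho$ and independent of $\mu$. Therefore
$$2|\E_{13}|\le\E_{11}+\E_{33}\le\E^A_{11}+\E^B_{33}.$$
Replacing $\nu$ by $\nu(1+sU_2)$ turns $T=A+B$ into an operator with the same nonzero spectrum as $T+sT^{1/2}U_2T^{1/2}$. Thus $\E_{22}=J(A+B,U_2)$. Likewise $\E^A_{22},\E^B_{22}\ge0$, and clearly $\E^A_{13}=\E^B_{13}=0$. Lemma \ref{heat} gives
$$\langle J(A+B,U_2)\rangle\le-t\frac d{dt}\langle\E+2\E^A+2\E^B\rangle.$$

\emph{Step 3: the costs.} Since $\Phi(u)\le u$ and $\|F_k^l\|_2^2\lesssim\V(F)$, and similarly for $H$, the initial values satisfy the required bound.

Consider the jump at $t=2^{k+1}$ of $\tr\Phi(T)$, where $T$ is $A+B$, $A$ or $B$. Interpolate linearly between the pieces with indices $k$ and $k+1$, and denote derivatives along the segment by a dot. The piece $F^l$ contributes at most
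\begin{equation}\label{switch}
\frac{2(\ell+1)}{\alpha^2}\int\mu(x)\,\big|\big(\nu^{1/2}\dot F^l(x,\cdot),\,P(T)\nu^{1/2}F^l(x,\cdot)\big)\big|\,dx
\end{equation}
to the derivative. By \eqref{small}, $\|\nu^{1/2}F^l(x,\cdot)\|_2\lesssim2^{-l/2}$.

Let $l\le\ell$. Then $\dot F^l(x,\cdot)$ is supported on the intervals $I\in\D_k$ updated at level $l$ or $l-1$. For each of them \eqref{small} gives
$$\int\|\nu^{1/2}\dot F^l(x,\cdot)\1_I\|_2\,db\lesssim2^{-l/2}|I|^{1/2}\int\sup_I\nu^{1/2}\,db\lesssim2^{-l/2}|I|.$$
Use $\|P(T)\|_\op\le1$ in \eqref{switch}, integrate in $a$ and $b$, and sum over $k$ by \eqref{updates}. The result is $O(\ell\alpha^{-2}\V(F))$.

Let $l=\ell+1$. Write $T=Q^*Q$, where $Q$ is obtained by stacking the relevant multiples of the $X_j$ and $Y_j^*$. The column of $Q$ indexed by $y$ has norm $\lesssim\ell\,2^{\ell/4}\nu(y)^{1/2}$. Since $P(T)=Q^*(1+QQ^*)^{-1}Q$ and $\|(1+QQ^*)^{-1}Q\|_\op\le1$, we have
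$$|P(T)\nu^{1/2}F^{\ell+1}(x,\cdot)|\lesssim\ell\,2^{\ell/4}2^{-\ell/2}\nu^{1/2}\lesssim\nu^{1/2}$$
pointwise. So this piece contributes $O(\ell\alpha^{-2}\|\dot F^{\ell+1}\|_1)$ to the jump, which sums over $k$ to $O(\ell\alpha^{-2}\V(F))$.

Summing over $l$ and arguing in the same way for $H$ completes the proof.
\end{proof}

Take one process to be zero, and apply to the other a measure-preserving map that interchanges and rescales its two variables. For $\alpha>0$ and $L=\log(2+\alpha^{-1})$ this gives
\begin{equation}\label{single}
\begin{aligned}
\int\big(J(\alpha^{-2}XX^*,U_1)+J(\alpha^{-2}X^*X,U_2)\big)\,d\omega&\lesssim L^2\alpha^{-2}\V(F),\\
\int J(\alpha^{-2}Y^*Y,U_3)\,d\omega&\lesssim L^2\alpha^{-2}\V(H).
\end{aligned}
\end{equation}

We also need a version in which $U_2$ is replaced by a uniformly bounded multiplier. Put
$$\tilde\nu=\gamma_{2t}(\cdot-b),\quad D=g_t(\cdot-b)/\tilde\nu,\quad\tilde X=F[\mu,\tilde\nu],\quad\tilde Y=H[\tilde\nu,\rho].$$
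Then $|D|\lesssim1$ and $\tilde XD\tilde Y=XU_2Y$.

\begin{cor}\label{band}
With $L$ as in Proposition \ref{logdet},
$$\int\|\tilde X^{\le\alpha}D\tilde Y^{\le\beta}\|^2\,d\omega\lesssim L^2\big(\beta^2\V(F)+\alpha^2\V(H)\big).$$
\end{cor}

\begin{proof}
Let $\tilde T=\alpha^{-2}\tilde X^*\tilde X+\beta^{-2}\tilde Y\tilde Y^*$. By \eqref{low} the integrand is at most $4\alpha^2\beta^2J(\tilde T,D)$. Put $h=(\nu/\tilde\nu)^{1/2}$, so that $h^2\le2$ and $D=hU_2h$. The operator in Proposition \ref{logdet} is $T=h\tilde Th$, and
$$P(T)=h\tilde T^{1/2}(1+\tilde T^{1/2}h^2\tilde T^{1/2})^{-1}\tilde T^{1/2}h\ge\tfrac12hP(\tilde T)h.$$
Hence $J(\tilde T,D)\le4J(T,U_2)$.
\end{proof}

\subsection{The resolvent estimate}

\begin{prop}\label{res}
Let $0<\delta,\delta'\le1$. Suppose that for every $k$, the function $|F_k|$ has average at most $\delta$ on each $y$-interval in $\D_k$, and at most $\delta'$ on each $x$-interval in $\ka\D_k$. Then for every $\ep>0$,
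$$\int\|XU_2Y\|^2\,d\omega\lesssim(\delta\delta')^{-\ep}\big(\delta\delta'\,\V(H)+\delta\,\V(F)\big).$$
\end{prop}

\begin{proof}
For an absolute constant $C_0\ge1$ and $2^k\le t\le2^{k+1}$, we have $\int|F_k|\nu\,dy\le C_0\delta$ and $\int|F_k|\mu\,dx\le C_0\delta'$. By Schur's test, $\|X\|_\op\le\sigma:=C_0\sqrt{\delta\delta'}$. Put $L=\log(2+\sigma^{-1})$. For $0<\zeta\le1/2$ define
$$A=\zeta\sigma^{-2}X^*X,\qquad R=R_\zeta=(1-A)^{-1},\qquad\E=\tr(Y^*RY).$$
Note that $1\le R\le2$.

\emph{Step 1: second derivatives.} Replacing $\nu$ by $\nu(1+sU_2)$ changes $\E$ into $\tr(Y^*((1+sU_2)^{-1}-A)^{-1}Y)$. Expanding in $s$ and using $R-1\ge A$, we get
$$\E_{22}=2\tr\big(Y^*RU_2(R-1)U_2RY\big)\ge2\zeta\sigma^{-2}\|XU_2RY\|^2.$$
With $A'=\zeta\sigma^{-2}X^*U_1X$ and $B'=YU_3Y^*$, we also have $\E_{33}=0$ and
$$\E_{11}=2\tr(Y^*RA'RA'RY)\ge2\|A'RY\|^2,\qquad\E_{13}=\tr(RA'RB').$$
Let $S=(YY^*)^{1/2}$, and let $Z$ be the symmetric solution of $B'=SZ+ZS+\sigma Z$. Then
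$$|\E_{13}|\le4\|A'RY\|\,\|Z\|+4\sigma\|A'\|\,\|Z\|.$$
Absorbing the first term into $\E_{11}$, we obtain from Lemma \ref{heat}
\begin{equation}\label{absorb}
\langle\E_{22}\rangle\le-t\frac d{dt}\langle\E\rangle+C\langle\|Z\|^2+\sigma^2\|A'\|^2\rangle.
\end{equation}

By \eqref{low}, $\|A'\|^2\le4J(\sigma^{-2}XX^*,U_1)$. So \eqref{single} gives $\int\sigma^2\|A'\|^2d\omega\lesssim L^2\V(F)$. Let $y_i\le1$ be the singular values of $Y$, and let $u_{ij}$ be the matrix of $U_3$ on its right singular vectors. Then
$$\|Z\|^2=\sum_{i,j}\frac{y_i^2y_j^2\,u_{ij}^2}{(y_i+y_j+\sigma)^2}\lesssim\sum_\beta\beta^2J(\beta^{-2}Y^*Y,U_3).$$
Here $\beta$ runs over $\sigma,2\sigma,4\sigma,\dots$, up to the first value that is at least $1$, and each pair $(i,j)$ is assigned to the least $\beta\ge\max(y_i,y_j)$. By \eqref{single}, $\int\|Z\|^2d\omega\lesssim L^3\V(H)$.

\emph{Step 2: the cost.} Write $\E=\int\rho(z)(h_z,Rh_z)\,dz$, where $h_z=\nu^{1/2}H(\cdot,z)$. The initial value of $\langle\E\rangle$ is at most $2\V(H)$.

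If $|v|\le\nu^{1/2}$, then $|Xv|\le C_0\delta\mu^{1/2}$ and $|X^*Xv|\le\sigma^2\nu^{1/2}$ pointwise. The Neumann series therefore gives $|Rh_z|\le2\nu^{1/2}$ and $|XRh_z|\le2C_0\delta\mu^{1/2}$. At $t=2^{k+1}$ these bounds hold along the segment joining the functions with indices $k$ and $k+1$. On that segment,
\begin{align*}
|\dot\E|&=2\Big|\int\rho(z)\big[(\dot h_z,Rh_z)+\zeta\sigma^{-2}(\dot XRh_z,XRh_z)\big]dz\Big|\\
&\lesssim\iint|\dot H|\,\nu\rho+\frac1{\delta'}\iint|\dot F|\,\mu\nu.
\end{align*}
So the cost of $\E$ is $O(\V(H)+\V(F)/\delta')$. With \eqref{absorb} this gives
\begin{equation}\label{withR}
\int\|XU_2R_\zeta Y\|^2\,d\omega\lesssim\zeta^{-1}L^3\big(\delta\delta'\V(H)+\delta\V(F)\big).
\end{equation}

\emph{Step 3: removing the resolvent.} Fix an integer $m>1/\ep$, and take $\zeta=\delta^{1/(2m)}/(2m)$. The identity
$$\sum_{j=0}^m\binom mj\frac{(-1)^j}{1-ju}=\frac{(-1)^m\,m!\,u^m}{\prod_{j=1}^m(1-ju)},$$
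applied to $u=\zeta\sigma^{-2}X^*X$, gives $1=\sum_{j=1}^mc_jR_{j\zeta}+X^*\Theta$, where $|c_j|\le2^m$ and $\|\Theta\|_\op\lesssim\zeta^m/\sigma$. The terms containing $R_{j\zeta}$ are controlled by \eqref{withR}. By \eqref{low} and \eqref{single}, the last term satisfies
$$\int\|XU_2X^*\Theta Y\|^2d\omega\lesssim\zeta^{2m}\sigma^2\int J(\sigma^{-2}X^*X,U_2)\,d\omega\lesssim\delta L^2\V(F).$$
Since $\zeta^{-1}L^3\lesssim(\delta\delta')^{-\ep}$, the proof is complete.
\end{proof}

\section{Long variation estimate}\label{S4}

\begin{prop}\label{long}
Let $(p_1,p_2,p)$ be admissible. For every $N\ge1$,
$$\|S_N(\T[\varphi_{2^k}]:k\in\Z)\|_p\lesssim\sqrt N\,\|F_1\|_{p_1}\|F_2\|_{p_2}.$$
\end{prop}

\begin{proof}
Restrict $k$ to a finite range, linearize the supremum, and use $t\partial_t\varphi_t=-8\Psi_t$. It then suffices to bound
$$\Lambda=\int_0^\infty\Big|\iiint F_1(x,y)F_2(y,z)F_3(z,x)\,\varepsilon_t(z,x)\Psi_t(x+y+z)\Big|\frac{dt}t.$$
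Here $\varepsilon_t=\varepsilon_k$ on $[2^k,2^{k+1})$, $|\varepsilon_k|\le1$, and $\sum_k|\varepsilon_k-\varepsilon_{k+1}|\le2N$ pointwise. Only finitely many $\varepsilon_k$ are nonzero, so $\Lambda$ has a finite norm for every H\"older triple. By Lemma \ref{interp}, it is enough to prove, after the permitted removals, that
\begin{equation}\label{goal}
\Lambda\lesssim\sqrt N\,\Delta^\ep\min_im_i.
\end{equation}

Write $(x_1,x_2,x_3)=(x,y,z)$, with indices modulo $3$, and take $\ka=1$. Regard $F_1,F_2,\varepsilon F_3$ as processes in our range of scales, still denoted by $F_i$. Then $\V(F_i)\le2M_i$, where $M_i=N_im_i$, $N_i\ge1$ and $N_1N_2N_3=N$. In this form the problem is cyclically symmetric, so we may assume that $m_1$ is the smallest measure.

Take the heavy $y$-intervals of $E_1$ at level $\delta_{13}$ and its heavy $x$-intervals at level $\delta_{12}$. Remove their shadows from $E_3$ and $E_2$ respectively, and cut $F_1$ along both families. By \eqref{far}, cutting changes $\Lambda$ by at most
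$$2m_1\sup_I\int_0^{2|I|}\int_{|u|\ge4|I|}|\Psi_t(u)|\,du\,\frac{dt}t\lesssim m_1.$$
From now on $F_1$ is the cut process.

For $(a_1,a_2,a_3)=(a,b,c)$ put
$$\nu_i=\gamma_{2t}(\cdot-a_i),\qquad D_i=g_t(\cdot-a_i)/\nu_i,\qquad X_i=M_i^{-1/2}F_i[\nu_i,\nu_{i+1}].$$
We have
$$\Psi_t(x_1+x_2+x_3)=\int g_t(a_1+a_2+a_3)\prod_ig_t(x_i-a_i)\,da_1\,da_2\,da_3$$
and $|g_t|\lesssim\gamma_{2t}$. It follows that
$$\Lambda\lesssim\sqrt{M_1M_2M_3}\int|\tr(X_1D_2X_2D_3X_3D_1)|\,d\omega.$$
Let $\la_0=\sqrt{m_1/(m_2m_3)}$. To prove \eqref{goal} we must bound the last integral by $\Delta^\ep\la_0$.

Schur's test gives $\|X_1\|_\op\le C_1\la_0$, with $C_1$ depending only on $K$. For every $i$ we have $\|X_i\|_\op\le m_1^{-1/2}\le\Delta\la_0$. Put $W_i(\la)=\|X_{i-1}^{\le\la}D_iX_i^{\le\la}\|$. By Corollary \ref{band},
\begin{equation}\label{W}
\int W_i(\la)^2\,d\omega\lesssim\la^2\log^2(2+\Delta\la_0/\la).
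\end{equation}
Proposition \ref{res} applies to the pairs $(X_1,X_2)$ and $(X_1^*,X_3^*)$. Since $\delta_{12}\delta_{13}/m_1$, $\delta_{13}/m_2$ and $\delta_{12}/m_3$ are all $O(\la_0^2)$, it gives
\begin{equation}\label{W12}
\int\big(W_1(\la)^2+W_2(\la)^2\big)\,d\omega\le\int\big(\|X_3D_1X_1\|^2+\|X_1D_2X_2\|^2\big)\,d\omega\lesssim\Delta^\ep\la_0^2.
\end{equation}

Telescope $\tr(X_1^{\le\la}D_2X_2^{\le\la}D_3X_3^{\le\la}D_1)$ over $\la\in2^{\Z}$. Each resulting term has the form
$$\tr\big(X_{i-1}'D_iX_i^{(\la)}D_{i+1}X_{i+1}'D_{i-1}\big),\qquad X_j'\in\{X_j^{\le\la},X_j^{\le\la/2}\}.$$
Let $\Pi$ be the projection onto the right singular vectors of $X_i^{(\la)}$. As $|D_{i-1}|\lesssim1$, the term is bounded by a constant times
$$\|X_{i-1}'D_iX_i^{(\la)}\|\,\|\Pi D_{i+1}X_{i+1}'\|\le2\la^{-1}W_i(\la)W_{i+1}(\la).$$
By \eqref{W}, the terms with $\la\le2C_1\la_0$ have total integral $O(\la_0\log^2(2\Delta))$. Only $O(\log(2\Delta))$ larger values of $\la$ occur, and for them $X_1^{(\la)}=0$. So only the products $W_2W_3$ and $W_3W_1$ appear. We use \eqref{W} for $W_3$ and \eqref{W12} for the other factor. Each such term has integral $O(\Delta^{\ep/2}\la_0\log(2\Delta))$. This proves \eqref{goal}.
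\end{proof}

\section{Area function estimate with large aperture}\label{S5}

Define
\begin{gather*}
M(x,z,b,t)=\int F_1(x,y)F_2(y,z)\,g_t(y-b)\,dy,\\
\cA_\ka(x,z)^2=\int_0^\infty\int_{|x+b+z|\le\ka t}|M|^2\,\frac{db}{\ka t}\frac{dt}t.
\end{gather*}

\begin{prop}\label{area}
For admissible $(p_1,p_2,p)$ and all $\ka\ge1$,
$$\|\cA_\ka\|_p\lesssim\ka^{\max(1/p-1/2,\,0)}\|F_1\|_{p_1}\|F_2\|_{p_2}.$$
\end{prop}

The proof occupies this section. We use a second area function,
$$\cB(x,y')^2=\int_0^\infty\int_{|b-y'|\le t}\int_{|x+b+z|\le\ka t}|M|^2\,\frac{dz}{\ka t}\frac{db}t\frac{dt}t.$$
Put $d\mathfrak m=\1_{|x+b+z|\le\ka t}\,dx\,dz\,\frac{db}{\ka t}\frac{dt}t$. Then $\|\cB\|_2^2=2\|\cA_\ka\|_2^2=2\int|M|^2d\mathfrak m$.

We restrict $t$ to finitely many dyadic blocks, and regard $F_1,F_2$ as processes that are constant in that range. We will apply Lemma \ref{interp} to $\int\cA_\ka|F_3|$ and $\int\cB|F_3|$. Its qualitative hypothesis follows from the inequalities of Minkowski and H\"older; for $\cB$ we need it only when $p_2>2$.

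Let $X=F_1[\mu,\nu]$ and $Y=F_2[\nu,\rho]$. The kernel of $XU_2Y$ is $\mu(x)^{1/2}M\rho(z)^{1/2}$, and
$$\iint\mu(x)\rho(z)\gamma_{2\ka t}(a+b+c)\,da\,dc=\gamma_{2\sqrt3\ka t}(x+b+z).$$
So for any function $w=w_t(x,z)\ge0$,
\begin{equation}\label{compare}
\int w|M|^2\,d\mathfrak m\lesssim\int\!\!\iint w\,|(XU_2Y)(x,z)|^2\,dx\,dz\,d\omega.
\end{equation}
This holds for general processes as well.

\subsection{An $L^2$ estimate}\label{S51}
Take the heavy $x$-intervals of $E_1$ in the grid $\ka\D$ at level $\delta_{12}$, and remove their shadow from $E_2$. For $0<\delta\le1$, let $M^\delta$ be the function obtained from $M$ by cutting $F_1$ along the heavy $y$-intervals of $E_1$ in $\D$ at level $\delta$. Thus $M^1=M$. We claim that
\begin{equation}\label{L2}
\int|M^\delta|^2\,d\mathfrak m\lesssim(\Delta/\delta)^\ep\,\delta m_1.
\end{equation}
Cut $F_1$ along the heavy $x$-intervals too. What remains satisfies \eqref{L2}, by \eqref{compare} and Proposition \ref{res}, because $\delta_{12}m_2\lesssim m_1$.

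Let $M'$ be the contribution of the part deleted by this second cut. The first cut ensures that $|M'|\lesssim\delta$. If $x$ lies in a heavy interval $I$ and $\ka t<2|I|$, then \eqref{far} gives $|y-b|\ge2|I|$ on the support of $\mathfrak m$. Integrating first in $z$, we obtain
$$\int|M'|\,d\mathfrak m\le2m_1\sup_I\int_0^{2|I|}\int_{|u|\ge2|I|}|g_t(u)|\,du\,\frac{dt}t\lesssim m_1.$$
Hence $\int|M'|^2d\mathfrak m\lesssim\delta m_1$, which proves \eqref{L2}.

The measure $\mathfrak m$ is symmetric in $x$ and $z$, so the roles of $F_1$ and $F_2$ can be exchanged. By Cauchy--Schwarz, $(\frac12,0,\frac12)$ and $(0,\frac12,\frac12)$ are accessible for both forms.

\subsection{The case $p>2$}
By Lemma \ref{interp} it suffices to show that $(0,0,1)$ is accessible for $\cA_\ka$. This follows from Section \ref{S51} unless $m_3$ is the smallest measure, which we now assume. We will show that $\int_{E_3}\cA_\ka^2\lesssim m_3\log^4(2\Delta)$.

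In the grid $\ka\D$, take the heavy $z$-intervals of $E_3$ at level $\delta_{31}$ and its heavy $x$-intervals at level $\delta_{32}$. Remove their shadows from $E_1$ and $E_2$. Let $w_t$ be $\1_{E_3}$ cut along both families. At a point of a heavy interval $I$ with $\ka t<2|I|$, only $|y-b|\ge2|I|$ contributes to $M$, so $|M|\lesssim t/|I|$. The deleted part therefore contributes $O(m_3)$. For the rest we have
$$\int w\rho\,dz\lesssim\delta_{31},\qquad\int w\mu\,dx\lesssim\delta_{32}.$$

Put $X_1=m_1^{-1/2}F_1[\mu,\tilde\nu]$, $X_2=m_2^{-1/2}F_2[\tilde\nu,\rho]$ and $\la_0=\sqrt{m_3/(m_1m_2)}$. Then $XU_2Y=\sqrt{m_1m_2}\,X_1DX_2$, and
\begin{equation}\label{split}
X_1DX_2=X_1^{\le\la_0}DX_2^{\le\la_0}+\sum_{\la=2\la_0,4\la_0,\dots}\big(X_1^{(\la)}DX_2^{\le\la}+X_1^{\le\la/2}DX_2^{(\la)}\big).
\end{equation}
Since $\|X_i\|_\op\le m_3^{-1/2}\le\Delta\la_0$, there are $O(\log(2\Delta))$ nonzero terms. By Corollary \ref{band}, $W(\la)=\|X_1^{\le\la}DX_2^{\le\la}\|$ satisfies $\int W(\la)^2d\omega\lesssim\la^2\log^2(2\Delta)$ for $\la\ge\la_0$.

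We can write $X_1^{(\la)}DX_2^{\le\la}=X_1Z$ with $\|Z\|\le2W(\la)/\la$. Applying Cauchy--Schwarz to the kernel gives
$$|(X_1Z)(x,z)|^2\le m_1^{-1}\mu(x)\int|Z(y,z)|^2\,dy.$$
Hence
$$\iint w|X_1Z|^2\,dx\,dz\lesssim\delta_{32}m_1^{-1}\|Z\|^2\lesssim\la_0^2\,\la^{-2}W(\la)^2.$$
The term $X_1^{\le\la/2}DX_2^{(\la)}$ is treated symmetrically, using $\delta_{31}m_2^{-1}\lesssim\la_0^2$. For the first term of \eqref{split} we use $w\le1$. Thus every term has squared $L^2(w\,dx\,dz\,d\omega)$ norm $O(\la_0^2\log^2(2\Delta))$. Since $m_1m_2\la_0^2=m_3$, \eqref{compare} gives the claim.

\subsection{The case $1<p\le2$}
We first show that $(1,0,0)$ and $(0,0,1)$ are accessible for $\cB$. Now $E_3$ lies in the $(x,y')$-plane. In both cases we remove from $E_2$ the set specified in Section \ref{S51}.

For $(1,0,0)$, put $\delta=\delta_{13}$. Remove from $E_3$ the segments $\{x\}\times9I$, where $I$ runs over the heavy $y$-intervals of $E_1$ in $\D$ at level $\delta$. By \eqref{L2} and Cauchy--Schwarz, $M^\delta$ contributes $O(\Delta^\ep(m_3\delta m_1)^{1/2})=O(\Delta^\ep m_1)$ to $\int_{E_3'}\cB$.

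In $M-M^\delta$ we have $y\in I$ and $t<2|I|$, with $I$ heavy. For $(x,y')\in E_3'$ and $|b-y'|\le t$, it follows that $|y-y'|\ge4|I|$ and $|g_t(y-b)|\lesssim t|y-y'|^{-2}$. By Minkowski's inequality, $M-M^\delta$ contributes at most a constant times
$$m_1\sup_I\int_{|u|\ge4|I|}|I|u^{-2}\,du\lesssim m_1.$$

For $(0,0,1)$, take the heavy $y'$-intervals $I\in\D$ of $E_3$ at level $\delta_{31}$, and remove the segments $\{x\}\times9I$ from $E_1$. Cut $\1_{E_3}$ along these intervals. On the deleted part $t<2|I|$ and $|M|\lesssim t/|I|$, so this part contributes $O(m_3)$ to $\int_{E_3}\cB^2$. The remaining part has density $O(\delta_{31})$ in every interval $[b-t,b+t]$. By \eqref{L2} it contributes $O(\delta_{31}\Delta^\ep m_1)=O(\Delta^\ep m_3)$.

So the three points $(1,0,0)$, $(0,\frac12,\frac12)$ and $(0,0,1)$ are accessible for $\cB$. By Lemma \ref{interp},
\begin{equation}\label{B}
\|\cB\|_p\lesssim\|F_1\|_{p_1}\|F_2\|_{p_2}\quad\text{for admissible exponents with }p_2>p'.
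\end{equation}
This includes all admissible exponents with $p=2$, and so settles that case.

Let $p<2$. Fix $x$ and $\la>0$. Put $O=\{y':\cB(x,y')>\la\}$, and let $O^*$ be the set where the uncentred maximal function of $\1_O$ exceeds $1/(4\ka)$. Then $|O^*|\lesssim\ka|O|$. If $-x-z\notin O^*$ and $|x+b+z|\le\ka t$, then $|O\cap[b-\ka t,b+\ka t]|\le t/2$, so $|[b-t,b+t]\setminus O|\ge t$. By Fubini's theorem,
$$\int_{-x-z\notin O^*}\cA_\ka^2\,dz\le\int_{O^c}\cB^2\,dy'.$$
Therefore
$$|\{z:\sqrt\ka\,\cA_\ka>\la\}|\lesssim\ka|O|+\ka\la^{-2}\int_{O^c}\cB^2\,dy'.$$
Integrating against $\la^{p-1}d\la\,dx$ gives $\|\cA_\ka\|_p\lesssim\ka^{1/p-1/2}\|\cB\|_p$. With \eqref{B}, this proves the proposition when $p_2>p'$, and by symmetry when $p_1>p'$. For fixed $p$ these conditions cover both ends of the segment $1/p_1+1/p_2=1/p$. Complex interpolation of the underlying Hilbert space valued bilinear operator covers the rest. \qed

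\section{Concluding the proof of the upper bounds}\label{S6}

Throughout this section the exponents are admissible. In the planar estimates we normalize $\|F_1\|_{p_1}=\|F_2\|_{p_2}=1$.

\subsection{Shifted bumps}
Write $\psi^\tau=\psi(\cdot-\tau)$, and $\psi^\tau_t$ for its dilate $(\psi^\tau)_t$. Let $\mathcal S_0$ be the space of Schwartz functions with Fourier support in $1/2\le|\xi|\le2$.

\begin{lem}\label{shift}
Let $\tau\in\R$, $\ka=1+|\tau|$ and $2\le r<\infty$. Uniformly for $\psi$ in a bounded subset of $\mathcal S_0$,
\begin{align}
\Big\|\Big(\int_0^\infty|\T[\psi_t^\tau]|^2\frac{dt}t\Big)^{1/2}\Big\|_p&\lesssim\ka^{\max(1/p-1/2,\,0)},\label{sq}\\
\|V_r(\T[\psi_t^\tau]:t>0)\|_p&\lesssim\ka^{\max(1/p,\,1/r)}.\label{vr}
\end{align}
The bound \eqref{sq} also holds for $\psi=\Psi$.
\end{lem}

\begin{proof}
Dividing Fourier transforms, for each $u\in[1/2,1]$ we can write $\psi=g_u*\eta^u$, where $|\eta^u(v)|\lesssim(1+|v|)^{-6}$ uniformly in $u$. Then
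$$\T[\psi_t^\tau](x,z)=\int\eta^u(v-\tau)\,M(x,z,vt-x-z,ut)\,dv.$$
Apply Cauchy--Schwarz, integrate in $dt/t$, rescale $v$ and $t$ by $u$, and average over $u$. This gives
$$\int_0^\infty|\T[\psi_t^\tau]|^2\frac{dt}t\lesssim\int_0^\infty\!\!\int\Big(\int_{1/2}^1\frac{du}{(1+|uv-\tau|)^6}\Big)|M(x,z,vt-x-z,t)|^2\,dv\,\frac{dt}t.$$
The inner integral is $O(\ka^{-6})$ for $|v|\le\ka/2$, is $O(|v|^{-6})$ for $|v|\ge4\ka$, and is $O(1/|v|)$ in between. So it is $O(\ka^{-1}(1+|v|/\ka)^{-5})$. The right side is therefore $\lesssim\sum_{j\ge0}2^{-4j}\cA_{2^j\ka}^2$, and Proposition \ref{area} gives \eqref{sq}.

In proving \eqref{vr} we may assume $r<2p$, since otherwise we can replace $r$ by $\max(2,p)$. Interpolate \eqref{sq}, at the admissible exponents $\frac2r(p_1,p_2,p)$, with the trivial $L^\infty\times L^\infty$ bound for $\sup_t|\T[\psi_t^\tau]|$. This yields
\begin{equation}\label{Lr}
\Big\|\Big(\int_0^\infty|\T[\psi_t^\tau]|^r\frac{dt}t\Big)^{1/r}\Big\|_p\lesssim\ka^{\max(1/p-1/r,\,0)}.
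\end{equation}
Splitting $(0,\infty)$ into intervals of logarithmic length $1/\ka$ gives the elementary inequality
$$V_r(a_t)^r\lesssim\ka\int_0^\infty\big(|a_t|^r+|\ka^{-1}t\partial_ta_t|^r\big)\frac{dt}t.$$
Finally, $\ka^{-1}t\partial_t\psi_t^\tau=\tilde\psi_t^\tau$, where $\tilde\psi(v)=-\ka^{-1}(\psi(v)+(v+\tau)\psi'(v))$ stays in a bounded subset of $\mathcal S_0$. Applying \eqref{Lr} to $\psi$ and $\tilde\psi$ proves \eqref{vr}.
\end{proof}

\begin{prop}\label{planar}
Let $n\ge1$ be an integer and $k(u)=nu^{n-1}\1_{(0,1)}(u)$. For $N\ge1$ and $2\le r<\infty$,
$$\|S_N(\T[\varphi_t]:t>0)\|_p\lesssim\sqrt N,\qquad\|V_r(\T[(k-\varphi)_t]:t>0)\|_p\lesssim n^{\max(1/p,1/r)}.$$
\end{prop}

\begin{proof}
Each of $N$ given intervals is the union of consecutive full blocks $[2^j,2^{j+1})$ and at most two partial blocks. The full blocks are controlled by Proposition \ref{long}. The partial blocks have total logarithmic length $O(N)$, so they contribute $O(\sqrt N(\int|\T[\Psi_t]|^2dt/t)^{1/2})$. With \eqref{sq} this proves the first bound.

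Let $h=k-\varphi$, and let $h^\flat(v)=\int_{-\infty}^vh$. Since $\int h=0$,
$$\int(1+|v|)(|h|+|h^\flat|)\,dv\lesssim1,\qquad\int(1+|v|)\,|dh(v)|\lesssim n.$$
Choose $\psi\in\mathcal S_0$ with $\sum_j\widehat\psi(2^{-j}\xi)=1$ for $\xi\ne0$, and let $\chi\in\mathcal S_0$ be its primitive. Then $h=\sum_{j\in\Z}h*\psi_{2^{-j}}$ in $L^1$. Moreover, $h*\psi_{2^{-j}}$ is the dilate by $2^{-j}$ of
$$\int\psi^{2^jv}h(v)\,dv=2^j\int(\psi')^{2^jv}h^\flat(v)\,dv=2^{-j}\int\chi^{2^jv}\,dh(v).$$
Dilating the kernel does not change the variation. Put $s=\max(1/p,1/r)\in(0,1)$. By \eqref{vr} and Minkowski's inequality, the norm in question is
$$\lesssim\sum_{j\in\Z}\min(2^j,1,n2^{-j})(1+2^j)^s\lesssim n^s.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}\label{S62}
For $v_1,v_2\in\R^d$ and $h\in L^1(\R)$ let
$$\T^v[h](w)=\int f_1(w+uv_1)f_2(w+uv_2)h(u)\,du.$$
We claim that Proposition \ref{planar} holds for $\T^v$, with constants independent of $v$ and $d$. Fix a finite set of times and a large $R$. For $w\in\R^d$ define, on $[-3R,3R]^2$,
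$$F_1(x,y)=f_1(w+(x+y)v_1-xv_2),\qquad F_2(y,z)=f_2(w-zv_1+(y+z)v_2),$$
and extend these functions by zero. For $|x|,|z|\le R$, the quantity $\T[h](x,z)$ equals $\T^v[h](w-zv_1-xv_2)$, up to an error whose $L^p(dw)$ norm is at most $\|f_1\|_{p_1}\|f_2\|_{p_2}\int_{|u|>R}|h|$. Raise the planar inequality to the power $p$, integrate in $w$, use H\"older's inequality and divide by $(2R)^2$. Letting $R\to\infty$ proves the claim, with a loss of the factor $9^{1/p}$.

Let $n=2d$, and let $\varrho$ be the radial function of $G$. In polar coordinates,
$$\A_t^G(f_1,f_2)=\int_{S^{n-1}}\T^{\varrho(\vartheta)\vartheta}[k_t]\,\frac{\varrho(\vartheta)^n\,d\vartheta}{n|G|},$$
and the measure on the right is a probability measure. Splitting $k=\varphi+(k-\varphi)$ gives $\A_t^G=\mathbf P_t+\mathbf R_t$. By Minkowski's inequality, for all admissible exponents, $N\ge1$ and $2\le r<\infty$,
\begin{equation}\label{PR}
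\begin{aligned}
\|S_N(\mathbf P_t(f_1,f_2))\|_p&\lesssim\sqrt N\,\|f_1\|_{p_1}\|f_2\|_{p_2},\\
\|V_r(\mathbf R_t(f_1,f_2))\|_p&\lesssim d^{\max(1/p,1/r)}\|f_1\|_{p_1}\|f_2\|_{p_2}.
\end{aligned}
\end{equation}
Together with \eqref{rank}, this proves \eqref{var}.

For \eqref{jump}, note that $\la N_\la(\A_t^G)^{1/2}\le\la N_{\la/2}(\mathbf P_t)^{1/2}+2V_2(\mathbf R_t)$. So only $\mathbf P_t$ remains. Let $\|f_i\|_{p_i}=1$, $\alpha_j=2^j\la$ and $T_j=2^{-j}S_{4^j}(\mathbf P_t)$. The bi-sublinear operators $T_j$ are uniformly bounded for all admissible exponents. If $N_\la(\mathbf P_t)\ge4^j$, then $T_j>\alpha_j$. Hence
$$\|\la N_\la(\mathbf P_t)^{1/2}\|_p^p\lesssim\sum_{j\ge0}\alpha_j^p\,|\{T_j(f_1,f_2)>\alpha_j\}|.$$
Split $\alpha_j^{-p/p_i}f_i=f_{ij}^++f_{ij}^-$ into the parts of modulus $>1$ and $\le1$. Apply the bound for $T_j$ to each of the four resulting pairs, with exponent $p_i\mp\ep$ on $f_{ij}^\pm$. The inequalities of Chebyshev and Young give
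$$|\{T_j(f_1,f_2)>\alpha_j\}|\lesssim\sum_{i=1}^2\int\big(|f_{ij}^+|^{p_i-\ep}+|f_{ij}^-|^{p_i+\ep}\big).$$
Multiplying by $\alpha_j^p$ and summing the geometric series in $j$ under the integral, we get $O(\|f_1\|_{p_1}^{p_1}+\|f_2\|_{p_2}^{p_2})=O(1)$. This proves \eqref{jump}. \qed

\subsection{The upper bound in Theorem \ref{sym}}
Bourgain \cite{B1} proved that the maximal operator $M^G$ over the dilates of a symmetric convex body is bounded on $L^2$ with an absolute constant. By interpolation the same holds on $L^p$ for $p\ge2$. Apply this in $\R^{2d}$ to $f\otimes\1_{B(0,R)}$ and $\1_{B(0,R)}\otimes f$, and let $R\to\infty$. We obtain the same bound on $L^p(\R^d)$ for
$$M_if(x)=\sup_{t>0}\frac1{|G_t|}\int_{G_t}|f(x+y_i)|\,dy_1\,dy_2,\qquad i=1,2.$$
H\"older's inequality gives $\sup_t|\A_t^G(f_1,f_2)|\le\prod_iM_i(|f_i|^{p_i/p})^{p/p_i}$. Combining this with \eqref{PR} and $S_N\le\sqrt N\,V_2$, we find for $p\ge2$ that
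$$\|S_N(\A_t^G(f_1,f_2))\|_p\lesssim\min(N,\sqrt{dN})\,\|f_1\|_{p_1}\|f_2\|_{p_2}.$$
Inserting this in \eqref{rank} and splitting the sum at $2^l=d$ gives $O(d^{1/q})$. \qed

\section{Sharpness and counterexamples}\label{S7}

Suppose that the uniform probability measures on bodies $G^\ep$ converge weakly as $\ep\to0$. For $f_1,f_2\in C_c(\R^d)$, the averages converge at every $x$ and $t$. Both $V_q$ and $N_\la$ are lower semicontinuous. By Fatou's lemma, any bound uniform in $G^\ep$ passes to the limiting averages, so it suffices to give examples for these. In particular, the uniform measure on a segment $[-v,v]$ is a limit of symmetric bodies.

\subsection{The factor $d^{1/p}$, and the case $p\le1$}\label{S71}
Let $n=2d$ and $v=(e_1,e_1)$, and consider the cones
$$G^\ep=\{(u-\ep)v+w:\ 0<u<1,\ w\perp v,\ |w|<\ep u\}.$$
The limiting average is $\int_0^1(f_1f_2)(x+tue_1)\,nu^{n-1}du$. Take $f_1=f_2=f$ with $\1_{[0,1]^d}\le f\le1$, supported in a subset of $\{x_1>-1/2\}$ of measure at most $2$. Let $x=(-s,x')$ with $s\ge1$ and $x'\in[0,1]^{d-1}$. The average vanishes for $t<1/2$. At $t=s+1$ it is at least $1-(s/(s+1))^n$, which is at least $1/2$ if $s\le n$. So $V_q\ge1/2$ and $N_{1/3}\ge1$ on a set of measure $n-1$. Both best constants are therefore $\gtrsim d^{1/p}$.

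For the segment $[-v,v]$, the same functions give $V_q\ge1/(2s+2)$ for all $s\ge1$. This is not in $L^p$ if $p\le1$, which proves that case of Theorem \ref{main}(iii). It also shows that the supremum in Theorem \ref{sym} is $\gtrsim1$ in every dimension.

\subsection{The factor $d^{1/q}$ for symmetric bodies}
By Section \ref{S71} we may assume that $d$ is large. Take
$$G^\ep=\{(u+\ep w,-u+\ep w):\ u,w\in\R^d,\ |u|<1,\ |w|<1\}.$$
The limit is the average of $f_1(x+tu)f_2(x-tu)$ over the unit ball $B\subset\R^d$. Let $f_1=f_2=e^{i|x|^2/2}\chi(x)$, where $0\le\chi\le1$, $\chi=1$ on $B(0,R+\sqrt d)$, and $\chi=0$ outside $B(0,R+\sqrt d+1)$. For $|x|\le R$ and $t^2\le d$, the average equals
$$e^{i|x|^2}\frac1{|B|}\int_Be^{it^2|u|^2}\,du.$$
The mean of $1-|u|^2$ over $B$ is $2/(d+2)$. So the average differs from $e^{i|x|^2}e^{it^2}$ by at most $2t^2/(d+2)$. At the times $t^2=\pi j$ with $1\le j\le d/(4\pi)$, it is within distance less than $1/2$ of $(-1)^je^{i|x|^2}$. Thus $N_1\gtrsim d$ and $V_q\gtrsim d^{1/q}$ on $B(0,R)$. Letting $R\to\infty$ gives the lower bounds $d^{1/2}$ and $d^{1/q}$ for the two constants. This completes the proofs of Theorem \ref{main}(ii) and Theorem \ref{sym}.

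\subsection{Infinite exponents}
Let $d\ge2$ and, by symmetry, $p_2=\infty$, so that $p=p_1$. For the segment $[-v,v]$ with $v=(e_1,e_2)$, the average is
$$\frac1{2t}\int_{-t}^tf_1(x+ue_1)f_2(x+ue_2)\,du.$$
Given $N$, choose a continuous $h$ with $|h|\le1$ whose averages over $[-t,t]$, $0<t<1$, have at least $N$ jumps larger than $1$. It suffices to let $h$ alternate between $1$ and $-1$ on widely separated scales. For some $\eta>0$, the same holds for the averages centred at any point of $[-\eta,\eta]$.

Let $f_2(x)=h(x_2)$ on a large cube, with $|f_2|\le1$. Let $0\le f_1\le1$ equal $1$ on $[-2,2]\times[-\eta,\eta]\times[0,1]^{d-2}$ and have support of measure at most $10\eta$. Then $V_q\ge N^{1/q}$ on $[-1,1]\times[-\eta,\eta]\times[0,1]^{d-2}$, a set of measure $4\eta$. Since $N$ is arbitrary, there is no uniform bound. This completes the proof of Theorem \ref{main}. \qed

\section{Applications}\label{S8}

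The argument of Section \ref{S62} uses only that $G$ is star-shaped about the origin and that translations form a measure-preserving action. The vectors $v_1,v_2$ in it are arbitrary. The same proof therefore gives the following.

\begin{cor}
Let $(T^v)_{v\in\R^d}$ be a measurable, measure-preserving action on a $\sigma$-finite space $\Omega$. Let $L_1,L_2:\R^n\to\R^d$ be linear, and let $G\subset\R^n$ be bounded, open and star-shaped about the origin. For admissible exponents and $2<q<\infty$, the averages
$$\frac1{|G_t|}\int_{G_t}f_1(T^{L_1y}w)f_2(T^{L_2y}w)\,dy,\qquad w\in\Omega,$$
satisfy \eqref{var} and \eqref{jump} on $\Omega$, with $n$ in place of $d$. The constant depends only on $p_1,p_2,q$.
\end{cor}

This includes the ergodic averages of \cite[Section 8]{DHW}. It also includes the averages of Demeter, Tao and Thiele \cite{DTT} considered there. For $p>1$ the bound for the latter is now independent of the defining matrix, which may be singular.

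\end{document}
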